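# Why is Trust Fragile? A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderlini, Samuelson and Terlizzese (2025) show that any influx of low-trust agents, however small, carries a high-trust economy to its low-trust equilibrium, provided unconditional cheaters are rare enough. We prove this in two short steps. The newcomers' own cheating puts a permanent floor under their beliefs, and the low-trust equilibrium is the only place above that floor where beliefs can settle. The proof also gives an explicit bound on the share of unconditional cheaters. The bound is linear in the size of the influx, and this order cannot be improved.

**Keywords:** Trust, Fragility, Invasion, Adaptive Beliefs. **JEL:** C72, C73, D02.

## 1. Introduction

Distrust can supply its own evidence. People who expect cheating see little stigma in it, so they cheat, and there is then some cheating for them to observe. This paper turns that remark into a proof.

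Anderlini, Samuelson and Terlizzese (2025), hereafter AST, study an economy with two kinds of agents. "Scoundrels" always cheat. "Responsives" weigh the gain from cheating against a cost that includes being taken for a scoundrel. With few scoundrels, the economy has both a good, high-trust equilibrium and a bad, low-trust one. AST's main result concerns outsiders who bring the beliefs of the bad equilibrium into a society settled at the good one. Whatever their share of the population, they eventually convert everyone if scoundrels are scarce enough.

AST prove this by following the insiders, who must be pushed past a tipping point before the outsiders have become too trusting. We follow the outsiders, and find that no question of timing arises. Even if no responsive insider ever cheated, the outsiders would cheat enough to hold their own beliefs above the tipping point forever. Since the beliefs of the two groups merge, the insiders must join them there.

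Section 2 sets out the model and relates our argument to earlier work. Section 3 treats shocks to a common belief. Section 4 states the main result, Proposition 2, together with some complements, and Section 5 comments on the argument. The Appendix contains the proofs. The proof of the main result is Section A.2, which relies only on the definitions and elementary observations in Sections 2.1, 2.3 and 4.1.

## 2. The Model

### 2.1 The Game

The model is AST's. A proposer makes an offer $x\ge0$ to a randomly matched receiver. Honest dealing pays $x$ to each. Cheating leaves the proposer with nothing and pays the receiver $2x$, less a cost.

A share $q\in(0,1)$ of receivers are scoundrels. A responsive's cost of cheating has a private part, uniform on $[0,1]$, and a social part. If she believes that a share $y\in[0,1]$ of responsives cheat, the social part is

$$f(y)=\frac{\theta q}{q+(1-q)y},\qquad \theta>1. \tag{1}$$

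We call $y$ her *perception*. Writing $\langle v\rangle=\min\{1,\max\{0,v\}\}$, she cheats on the offer $x$ with probability $\langle x-f(y)\rangle$. A proposer with perception $y$ maximizes $(1-q)(1-\langle x-f(y)\rangle)x$, and so offers

$$x(y)=\max\left\{f(y),\ \frac{1+f(y)}2\right\}. \tag{2}$$

Both $f$ and $x$ are decreasing and Lipschitz on $[0,1]$.

### 2.2 Relation to the Literature

The game descends from Berg, Dickhaut and McCabe (1995) by way of Anderlini and Terlizzese (2017), who introduce a socially determined cost of cheating. The invasion dynamics and the fragility theorem are due to AST. The theorem is their Proposition 4, and theirs is the only earlier proof we know of.

That proof has three parts. A global convergence result (their Lemma 1) shows that every path approaches some equilibrium. A second lemma (their Lemma A.1) works through the corner solutions in all four kinds of match to show that insiders who reach the unstable equilibrium go on to the bad one. Finally, two differential inequalities, on a short time interval and uniform in $q$, show that the insiders do get that far. Our proof needs neither lemma and no short-time estimates.

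We borrow three observations from AST: the gap between perceptions decays exponentially, the economy therefore comes to behave like a single population, and cheating can be bounded below by discarding some matches. AST use a bound of the last kind only over an initial interval of time. The new point is that such a bound gives a floor for the outsiders that holds at all times.

Our second step compares the lower and upper limits of a path with a monotone response function. This is a standard device. Milgrom and Roberts (1990) use it for adaptive play in games with strategic complementarities, and Hirsch, Hanisch and Gabriel (1985) use related arguments for differential equations. We invoke no result from any of these papers.

### 2.3 Equilibrium

When everyone has perception $y$, the share of responsives who cheat is

$$g(y)=x(y)-f(y)=\max\left\{0,\ \frac{1-f(y)}2\right\}. \tag{3}$$

The function $g$ is continuous and nondecreasing, and its fixed points are the equilibria. One of them is the *good* equilibrium $s_g=0$.

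For $y>0$, the difference $g(y)-y$ has the sign of

$$P(y)=(1-2y)\bigl(q+(1-q)y\bigr)-\theta q .$$

This is a concave quadratic, negative at $0$ and on $[1/2,1]$. There are therefore three equilibria exactly when $g(y)>y$ for some $y$. The two positive ones are then the roots $s_u<s_b$ of $P$, called the *unstable* and the *bad* equilibrium, and

$$g(y)>y\ \text{ on }(s_u,s_b),\qquad g(y)<y\ \text{ on }(0,s_u)\cup(s_b,1]. \tag{4}$$

## 3. Local Stability

Suppose a common perception moves toward the cheating it induces, so that $\dot y=\delta(g(y)-y)$ with $\delta>0$. By (4), the good equilibrium attracts $[0,s_u)$ and the bad equilibrium attracts $(s_u,1]$. The following is AST's Proposition 3, with a rate added. It is proved in Section A.1.

**Proposition 1.** *While three equilibria exist, raising $q$ or $\theta$ raises $s_u$ and lowers $s_b$. If $q\le1/(8\theta)$, then three equilibria exist and $s_u<2\theta q$.*

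The basin of the good equilibrium thus vanishes with the scoundrels. This does not yet settle the fate of an invasion, during which there is no common perception.

## 4. Robustness to Invasion

### 4.1 Who Adjusts to Whom?

A share $\lambda$ of agents are outsiders, with perception $s_0$. The rest are insiders, with perception $s_1$. When a proposer from group $i$ meets a responsive from group $j$, cheating occurs with probability

$$\zeta_{ij}=\langle x(s_i)-f(s_j)\rangle .$$

In particular, $\zeta_{ii}=g(s_i)$. Under random matching, the share of responsives who cheat is

$$s=(1-\lambda)^2\zeta_{11}+\lambda(1-\lambda)(\zeta_{10}+\zeta_{01})+\lambda^2\zeta_{00}. \tag{5}$$

Each group starts from the equilibrium it is used to and learns from $s$:

$$\dot s_i=\delta(s-s_i)\quad(i=0,1),\qquad s_1(0)=0,\quad s_0(0)=s_b. \tag{6}$$

The right side is Lipschitz and $0\le s\le1$, so there is a unique solution for all $t\ge0$, and it stays in $[0,1]^2$. Integrating (6) shows that each perception is a discounted average of past cheating:

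$$s_i(t)=e^{-\delta t}s_i(0)+\int_0^t\delta e^{-\delta(t-\tau)}s(\tau)\,d\tau . \tag{7}$$

Hence

$$s_0(t)-s_1(t)=e^{-\delta t}s_b. \tag{8}$$

The outsiders are always the more suspicious group, but the disagreement fades.

### 4.2 The Fragility of High Trust

Section A.2 proves the main result.

**Proposition 2.** *Let $\theta>1$, $\delta>0$ and $\lambda\in(0,1]$. If*

$$0<q\le q^*:=\frac{\lambda}{8\theta},$$

*then three equilibria exist, and the solution of (5)–(6) satisfies*

$$\lim_{t\to\infty}s_1(t)=\lim_{t\to\infty}s_0(t)=s_b .$$

This is AST's Proposition 4, with an explicit value for $q^*$. To see the idea, imagine that the outsiders' perception has fallen to $\lambda/4$. Scoundrels are so rare that even this much cheating removes most of the stigma, and more than a quarter of responsive outsiders still cheat. They alone make realized cheating exceed $\lambda/4$, so their perception cannot fall that far.

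The same reasoning, applied to the insiders, gives a ceiling in place of a floor. Let $s^*=q(\theta-1)/(1-q)$, the perception at which $f=1$. Section A.3 proves:

**Proposition 3.** *If three equilibria exist and $\lambda<s^*$, then both perceptions converge to $0$.*

For $q\le 1/(8\theta)$, the invasion size needed to destroy trust therefore lies between $(\theta-1)q$ and $8\theta q$. For fixed $\theta$, the bound in Proposition 2 is thus best possible up to a constant factor.

AST's other two results on invasions, their Lemma 1 and Proposition 5, play no part in Proposition 2. For completeness, Section A.4 gives brief proofs of them as well.

**Proposition 4.** *Suppose three equilibria exist.*

*[4.1] For every $\lambda\in[0,1]$, the two perceptions converge to a common equilibrium $L(\lambda)$.*

*[4.2] The function $L$ is nondecreasing on $[0,1/2]$.*

*[4.3] At most one $\lambda\in[0,1/2]$ has $L(\lambda)=s_u$.*

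### 4.3 The Robustness of Low Trust

Proposition 2 allows the suspicious group to be a majority. It therefore also covers an invasion in the opposite direction, which is AST's Corollary 1 (see Section A.5).

**Corollary 1.** *Suppose a share $\mu\in[0,1)$ of agents are newcomers with initial perception $0$, and the rest are residents with initial perception $s_b$. If $0<q\le(1-\mu)/(8\theta)$, then both perceptions converge to $s_b$.*

## 5. Discussion

The asymmetry between the two equilibria comes from a comparison of two magnitudes. A suspicious group of size $\lambda$ can, unaided, sustain cheating of order $\lambda$. The stigma of cheating survives only while cheating is of order $q$. Once the first is large relative to the second, the rest of the population cannot restore trust, because its honesty does not subtract from the cheating the group generates.

The argument asks little of the social cost. It applies to any nonnegative, decreasing, Lipschitz $f$ for which $f(\lambda/4)<1/2$ and $s_b$ is the only equilibrium above $\lambda/4$. The Bayesian form (1), and the convexity that comes with it, are needed only to deliver these properties.

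## Appendix

### A.1 Proof of Proposition 1

The interval $[s_u,s_b]$ is the set where $f(y)\le1-2y$, and its interior is the set where the inequality is strict. Raising $q$ or $\theta$ strictly raises $f(y)$ at each $y>0$, so the new interval lies in the interior of the old one.

If $q\le1/(8\theta)$, put $y=2\theta q\le 1/4$. Then $f(y)<\theta q/y=1/2$, so $g(y)>1/4\ge y$. Hence three equilibria exist and $s_u<y$ by (4). ∎

### A.2 Proof of Proposition 2

Put $a=\lambda/4$. Since $q+(1-q)a>a$, we have $f(a)<\theta q/a\le1/2$. Thus $g(a)>1/4$, that is,

$$\lambda g(a)>a. \tag{A.1}$$

In particular $g(a)>a$, so three equilibria exist and $s_u<a<s_b$ by (4).

**Step 1: The outsiders' perception stays above $a$.** By (8), $s_1\le s_0$. Insiders therefore make the larger offer, and $\zeta_{10}\ge\zeta_{00}=g(s_0)$. Keeping only the terms of (5) in which the receiver is an outsider,

$$s\ \ge\ \lambda(1-\lambda)\zeta_{10}+\lambda^2\zeta_{00}\ \ge\ \lambda g(s_0).$$

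By (A.1), it follows that $\dot s_0>0$ whenever $s_0=a$. Since $s_0(0)=s_b>a$, we have $s_0(t)>a$ for all $t$.

**Step 2: Above $a$, perceptions can only go to $s_b$.** Let $m=\liminf s_0(t)$ and $M=\limsup s_0(t)$ as $t\to\infty$. Since $s_0-s_1\to0$ and $f$ and $x$ are Lipschitz, every $\zeta_{ij}-\zeta_{00}$ tends to $0$. Hence

$$s-g(s_0)\to0. \tag{A.2}$$

As $g$ is continuous and nondecreasing, this gives $\liminf s=g(m)$ and $\limsup s=g(M)$. By (7), the lower and upper limits of $s_0$ lie between those of $s$. Therefore

$$g(m)\le m\le M\le g(M). \tag{A.3}$$

Now apply (4). Since $m\ge a>s_u$, the first inequality forces $m\ge s_b$. The last inequality forces $M\le s_b$. So $s_0\to s_b$, and $s_1\to s_b$ by (8). ∎

### A.3 Proof of Proposition 3

The derivation of (A.2) and (A.3) used neither Step 1 nor the bound on $q$, so both are available here and in Section A.4.

Suppose $s_1=s^*$ at some time. Then $x(s_0)\le x(s_1)=f(s_1)$, so $\zeta_{01}=\zeta_{11}=0$. Thus $s\le\lambda<s^*$ and $\dot s_1<0$. Since $s_1$ starts at $0$, it stays below $s^*$. By (8), $M\le s^*$, and (A.3) then gives $M\le g(M)=0$. ∎

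### A.4 Proof of Proposition 4

Steps 2 and 3 follow the plan of AST's proof of their Proposition 5, with shorter calculations.

**Step 1: Convergence.** By (A.2), $\dot s_0=\delta(g(s_0)-s_0)+o(1)$. If $m<M$, choose $c\in(m,M)$ with $g(c)\ne c$. At all sufficiently late times at which $s_0=c$, the derivative $\dot s_0$ has the same nonzero sign. Yet $s_0$ must cross $c$ in both directions at arbitrarily late times, a contradiction. So $m=M$, and $g(m)=m$ by (A.3). With (8), this proves [4.1].

**Step 2: Monotonicity.** At fixed perceptions $s_1\le s_0$,

$$\frac{\partial s}{\partial\lambda}=(1-2\lambda)(\zeta_{10}+\zeta_{01}-2\zeta_{11})+2\lambda(\zeta_{00}-\zeta_{11}).$$

We have $\zeta_{00}\ge\zeta_{11}$ because $g$ is nondecreasing. We also have $\zeta_{10}+\zeta_{01}\ge2\zeta_{11}$. This is clear if $\zeta_{11}=0$. Otherwise $f(s_1)<1$, so both offers are below $1$, the cap at $1$ does not bind, and

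$$\zeta_{10}+\zeta_{01}\ \ge\ x(s_1)-f(s_0)+x(s_0)-f(s_1)\ =\ \zeta_{11}+\zeta_{00}\ \ge\ 2\zeta_{11}.$$

Hence $\partial s/\partial\lambda\ge0$ on $[0,1/2]$.

Take $0\le\tilde\lambda<\lambda\le1/2$, and mark the path for $\tilde\lambda$ with tildes. By (8), $D:=s_1-\tilde s_1=s_0-\tilde s_0$. Since (5) is nondecreasing in $\lambda$ and Lipschitz in the perceptions,

$$\dot D=\delta(s-\tilde s-D)\ge-K|D|$$

for some constant $K$. As $D(0)=0$, Gronwall's inequality gives $D\ge0$ at all times. This proves [4.2].

**Step 3: Uniqueness.** Suppose both paths converge to $s_u$. When both perceptions are near $s_u$, we have $f(s_i)<1$ and $0<x(s_i)-f(s_j)<1$, so (5) reduces to $s=\lambda g(s_0)+(1-\lambda)g(s_1)$. Also $g'>1$ near $s_u$, because there

$$g(y)-y=\frac{P(y)}{2(q+(1-q)y)},\qquad P(s_u)=0<P'(s_u).$$

For all large $t$, using $s_0>s_1$ and $D\ge0$,

$$s-\tilde s=(\lambda-\tilde\lambda)\bigl[g(s_0)-g(s_1)\bigr]+\tilde\lambda\bigl[g(s_0)-g(\tilde s_0)\bigr]+(1-\tilde\lambda)\bigl[g(s_1)-g(\tilde s_1)\bigr]>D .$$

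So $D$ is nonnegative and eventually strictly increasing, which contradicts $D\to0$. This proves [4.3]. ∎

### A.5 Proof of Corollary 1

Give the residents the index $0$ and the newcomers the index $1$. The dynamics are then (5)–(6) with $\lambda=1-\mu$, and Proposition 2 applies. ∎
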